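# Reducing the Vertex Cover Number via Edge Contractions: A Simpler Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Contraction(vc) problem we are given an $n$-vertex graph $G$ and integers $k\ge d$, and must decide whether at most $k$ edge contractions can lower the vertex cover number of $G$ by $d$. The main technical result of Lima, dos Santos, Sau, Souza, and Tale [MFCS 2022, JCSS 2023] is an algorithm running in time $2^{O(d)}\cdot n^{k-d+O(1)}$. We contribute the following.

- We give a short proof of their theorem. A single digraph on $V(G)$ replaces their three auxiliary problems, two reduction rules, and reduction from $k>d$ to $k=d$.
- As a separate complement, we show that the problem is non-uniformly FPT parameterized by $d$. Hence the W[1]-hardness claimed in the same article does not hold, unless the ETH fails.

## 1 Introduction

A graph modification problem asks whether a few local operations suffice to give a graph some property. In a *blocker problem*, the property is that a fixed invariant has dropped by a prescribed amount. With edge contraction as the operation, such problems have been studied for the chromatic, clique, and independence numbers [5], the domination number [8], and several transversal numbers [9]. This article concerns the vertex cover number $\mathsf{vc}$.

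> **Contraction(vc)**
> **Input:** A graph $G$ on $n$ vertices and integers $k,d\ge0$.
> **Question:** Is there a set $F$ of at most $k$ edges with $\mathsf{vc}(G/F)\le \mathsf{vc}(G)-d$?

One contraction lowers $\mathsf{vc}$ by at most one. Instances with $k<d$ can therefore be rejected at once, and we assume $k\ge d$ throughout. Lima et al. [9] solved the problem in time $f(d)\cdot n^{O(d)}$ using Courcelle's theorem. Lima, dos Santos, Sau, Souza, and Tale [10] then gave the following improvement, where $\mathsf{rank}(G)$ is $n$ minus the number of components of $G$.

**Theorem 1** ([10, Theorem 3]). *Contraction(vc) can be solved deterministically in time $2^{O(d)}\cdot n^{k-d+O(1)}$. Moreover, the running time is $2^{O(d)}\cdot n^{O(1)}$ unless $k<\mathsf{rank}(G)$ and $d\le k<2d$.*

**Our results.** Our main contribution is a short proof of Theorem 1. Besides Hall's theorem and linear algebra, it uses only the textbook algorithms listed in Proposition 4.

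The article [10] also claims that the problem is W[1]-hard parameterized by $k+d$. We give a counterexample to its reduction, and prove the following.

**Theorem 2.** *There is an absolute constant $c$ such that, for every fixed $d$, Contraction(vc) can be solved in time $O(n^c)$.*

The proof of Theorem 1 does not depend on Theorem 2. All comments on the details of [10] refer to its arXiv version of February 2022.

**Our methods.** The proof in [10], the only earlier one we know, passes through Annotated Contraction(vc), Constrained MaxCut, and Constrained Directed MaxCut. On the way it makes the graph bipartite, adds pendant vertices to reach $k=d$, and deletes unmatched vertices.

We leave the graph unchanged. We fix a minimum vertex cover $X$ and look for a slightly larger cover $Z$ of high rank. After one round of guessing, $X\triangle Z$ is a closed set of a digraph on $V(G)$, and every proper closed set yields a cover within the budget. By a parity argument, either this cover has high rank or the closed set has a small boundary. So a topological order of the strong components either exhibits a solution or is narrow enough for dynamic programming.

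Several ideas come from [10]: the reformulation by covers of high rank, the use of odd cycle transversals (see also [9]), the guess of $k-d$ vertices, and the inspection of prefix cuts in a digraph defined by a matching. Such digraphs go back to Dulmage and Mendelsohn [6]. What is new is their combination in one construction, together with a direct proof of the reformulation. Our dynamic program is pruned by the exterior algebra method of Lovász [12] and Marx [13], in the manner of [2, 7].

The proof also covers two points that we could not extract from [10]. First, the table there keeps one partial solution for each boundary trace and rank, although two such solutions may connect the boundary differently. Our pruning step accounts for this. Second, if $G$ is disconnected and $k\ge2d$, a component may still receive a budget smaller than twice its demand. The second sentence of Theorem 1 then needs an extra argument.

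**Organization.** Section 2 contains the preliminaries, and Section 3 proves Theorem 1. Section 4 discusses the hardness claim and proves Theorem 2. Section 5 lists open problems.

## 2 Preliminaries

### 2.1 Graph theory

Graphs are simple, $V=V(G)$, and $\triangle$ denotes symmetric difference. For $S\subseteq V$ we write $E(S)$ for the edge set of $G[S]$ and $\mathsf{rank}(S)$ for its rank. Let $T(S)$ be the set of non-isolated vertices of $G[S]$, so that $|T(S)|\le2\,\mathsf{rank}(S)$. The *boundary* $\partial S$ consists of the vertices of $S$ with a neighbor outside $S$. An *odd cycle transversal* is a vertex set whose removal leaves a bipartite graph.

**Observation 3.** *Let $X$ and $Z$ be vertex covers. Every edge with exactly one endpoint in $X\triangle Z$ belongs to $E(X)\cup E(Z)$. In particular, $|\partial(X\triangle Z)|\le 2\,\mathsf{rank}(X)+2\,\mathsf{rank}(Z)$.*

*Proof.* An edge outside $E(X)\cup E(Z)$ has exactly one endpoint in $X$ and exactly one in $Z$, hence an even number in $X\triangle Z$. Thus $\partial(X\triangle Z)\subseteq T(X)\cup T(Z)$. ∎

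**Proposition 4** (see [4], and [15] for (b)).

- (a) *In time $2^{\ell}n^{O(1)}$ one can find a minimum vertex cover or conclude that $\mathsf{vc}(G)>\ell$.*
- (b) *In time $3^{\ell}n^{O(1)}$ one can find an odd cycle transversal of size at most $\ell$ or conclude that none exists.*
- (c) *In a bipartite graph, a maximum matching and a minimum vertex cover can be found in polynomial time.*

Given an odd cycle transversal $S$, we can thus find in polynomial time a smallest vertex cover having a prescribed intersection with $S$, if one exists. Indeed, the excluded vertices of $S$ must be independent, their neighbors are forced into the cover, and (c) applies to the rest.

### 2.2 Contraction(vc)

Call a vertex cover $Z$ *good* for $(G,k,d)$ if
$$|Z|\le\mathsf{vc}(G)+k-d\qquad\text{and}\qquad\mathsf{rank}(Z)\ge k .$$
The next lemma is a form of the characterization by solution pairs in [10].

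**Lemma 5.** *Let $G$ be connected and $k<\mathsf{rank}(G)$. Then $(G,k,d)$ is a Yes-instance if and only if it has a good cover.*

*Proof.* ($\Leftarrow$) Let $Z$ be good, and contract a forest with $k$ edges in $G[Z]$. The image of $Z$ is a vertex cover of size $|Z|-k\le\mathsf{vc}(G)-d$.

($\Rightarrow$) Let $F$ be a solution. View the vertices of $G/F$ as the *parts* of a partition of $V$ into connected sets. There are at least two parts, since $k<\mathsf{rank}(G)$. Let $C$ be a minimum vertex cover of $G/F$. In each part $P\notin C$, root a spanning tree at a vertex of $\partial P$ and mark one deepest vertex. Let $Z$ be the set of unmarked vertices of $G$.

The parts outside $C$ are pairwise non-adjacent, so $Z$ is a vertex cover. Summing over all parts gives
$$|Z|=|C|+\sum_P(|P|-1)\le \mathsf{vc}(G)-d+k.$$
What remains of a part $P\notin C$ is either empty, or connected and adjacent to a part in $C$. Hence $G[Z]$ has at most $|C|\le\mathsf{vc}(G)-d$ components.

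Add vertices to $Z$ until $|Z|=\mathsf{vc}(G)-d+k$ or $Z=V$. Each added vertex has a neighbor in $Z$, so the number of components does not grow. In both cases we end with $\mathsf{rank}(Z)\ge k$. ∎

### 2.3 Linear algebra

We identify an edge $uv$ with the vector $e_u+e_v\in\mathbb F_2^V$, and write $\langle F\rangle$ for the span of an edge set $F$. The linearly independent edge sets are the forests, so $\mathsf{rank}(Z)=\dim\langle E(Z)\rangle$.

**Lemma 6** (cf. [12, 13]). *From a list of $p$ subspaces of $\mathbb F_2^w$ one can select at most $2^w$, in time $2^{O(w)}p^{O(1)}$, with the following property. Every subspace $L'$ that intersects some listed subspace trivially also intersects some selected subspace trivially.*

*Proof.* Let $\omega(L)$ be the exterior product of a basis of $L$, with $\omega(\{0\})=1$. It lies in the exterior algebra of $\mathbb F_2^w$, which has dimension $2^w$, and it is computed from the maximal minors of the basis matrix. We have $L\cap L'=\{0\}$ if and only if the two bases together are independent, that is, $\omega(L)\wedge\omega(L')\ne0$.

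By Gaussian elimination, select subspaces whose vectors $\omega(L)$ form a basis of the span of all the listed vectors. If the linear map $z\mapsto z\wedge\omega(L')$ vanishes on the selected vectors, then it vanishes on all the listed ones. ∎

## 3 Algorithm for Contraction(vc)

We first show how to search for a good cover along an ordered partition with small boundaries. We then construct such partitions and deduce Theorem 1.

### 3.1 Dynamic programming

For an ordered partition $D_1,\dots,D_m$ of $V$ into *blocks*, put $V_i=D_1\cup\dots\cup D_i$. The *width* of the partition is $\max_i|\partial V_i|$.

**Lemma 7.** *Given $(G,k,d)$, a minimum vertex cover $X$, and an ordered partition of width $w$, one can decide in time $2^{O(w)}n^{O(1)}$ whether there is a good cover $Z$ such that $X\triangle Z$ is a union of blocks.*

*Proof.* We compute families $\mathcal Z_i$ of vertex covers of $G[V_i]$, starting from $\mathcal Z_0=\{\emptyset\}$. The *candidates* at step $i$ are the vertex covers of $G[V_i]$ obtained by adding either $D_i\cap X$ or $D_i\setminus X$ to a member of $\mathcal Z_{i-1}$. Put $B=\partial V_i$, and group the candidates $Z$ by the triple $(Z\cap B,\,|Z|,\,\mathsf{rank}(Z))$. In each group, apply Lemma 6 to the subspaces
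$$L(Z)=\langle E(Z)\rangle\cap\mathbb F_2^{B},$$
and place the selected candidates in $\mathcal Z_i$. We accept if $\mathcal Z_m$ contains a good cover. Acceptance is clearly correct, and the running time follows from $|\mathcal Z_i|\le4^w(n+1)^2$.

Suppose that a cover as in the statement exists. We show by induction on $i$ that some such cover meets $V_i$ in a member of $\mathcal Z_i$. This is trivial for $i=0$. For $i\ge1$, the induction hypothesis gives such a cover $Z\cup R$, where $Z$ is a candidate at step $i$ and $R\subseteq V\setminus V_i$.

Let $F$ be a set of edges that extends a spanning forest of $G[Z]$ to one of $G[Z\cup R]$. Each edge of $F$ has an endpoint in $R$, so $V(F)\subseteq R\cup(Z\cap B)$. Put $L'=\langle F\rangle\cap\mathbb F_2^B$. For every candidate $Z'$ we have $Z'\cap V(F)\subseteq B$, and therefore
$$\langle E(Z')\rangle\cap\langle F\rangle=L(Z')\cap L'.$$
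This space is trivial for $Z'=Z$, and hence for some selected $Z'$ in the group of $Z$.

Since $Z'$ covers $G[V_i]$ and agrees with $Z$ on $B$, the set $Z'\cup R$ is a vertex cover of $G$ containing $V(F)$. It has the same size as $Z\cup R$, and it differs from $X$ by a union of blocks. Finally,
$$\mathsf{rank}(Z'\cup R)\ge\mathsf{rank}(Z')+|F|=\mathsf{rank}(Z\cup R)\ge k. \qquad ∎$$

### 3.2 Finding partitions of small width

**Lemma 8.** *One can decide in time $2^{O(k)}n^{k-d+O(1)}$ whether $(G,k,d)$ has a good cover.*

*Proof.* **A minimum vertex cover.** For every vertex cover $X$, the set $T(X)$ is an odd cycle transversal. So if $G$ has no such transversal of size at most $2k$, then every minimum vertex cover is good, and we accept. Otherwise we find a transversal by Proposition 4(b), and compute a minimum vertex cover $X$ by trying all intersections with it. If $X$ is good, we accept. From now on, $\mathsf{rank}(X)<k$ and $Y=V\setminus X$.

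**The digraph.** Consider each of the at most $4^k$ independent sets $I$ with $X\setminus T(X)\subseteq I\subseteq X$. For $J\subseteq I$, the set $(X\setminus J)\cup(N(J)\cap Y)$ is a vertex cover, so $|N(J)\cap Y|\ge|J|$. By Hall's theorem, $I$ can be matched into $Y$. Compute one such matching, written as an injection $\mu\colon I\to Y$.

For each $Q\subseteq Y$ with $|Q|\le k-d$, let $H_{I,Q}$ be the digraph on $V$ with arcs

1. from each $x\in I$ to all its neighbors in $Y$;
2. from $\mu(x)$ to $x$, for each $x\in I$ with $\mu(x)\notin Q$;
3. from each vertex outside $I\cup\mu(I)\cup Q$ to all other vertices.

A set is *closed* if no arc leaves it.

*Claim A. If $W\neq V$ is closed in $H_{I,Q}$, then $X\triangle W$ is a vertex cover of size at most $|X|+k-d$.*

The arcs of type 3 force $W\subseteq I\cup\mu(I)\cup Q$. The complement of $X\triangle W$ is the union of the independent sets $W\cap X\subseteq I$ and $Y\setminus W$, and the arcs of type 1 exclude edges between them. The arcs of type 2 give $W\cap Y\subseteq\mu(W\cap X)\cup Q$. Hence $|W\cap Y|-|W\cap X|\le k-d$, which proves the claim.

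*Claim B. If $Z$ is a vertex cover of size at most $|X|+k-d$, then $W=X\triangle Z$ is closed in some $H_{I,Q}$.*

The set $W\cap X=X\setminus Z$ is independent, so we may take $I=(X\setminus T(X))\cup(W\cap X)$. All neighbors of $W\cap X$ in $Y$ lie in $Z\cap Y=W\cap Y$. Thus no arc of type 1 leaves $W$, and $\mu(W\cap X)\subseteq W\cap Y$. Take $Q=(W\cap Y)\setminus\mu(W\cap X)$. Then $|Q|=|Z|-|X|\le k-d$, and no arc of type 2 or 3 leaves $W$. This proves the claim.

**The partition.** For each pair $(I,Q)$, list the strong components $D_1,\dots,D_m$ of $H_{I,Q}$ in reverse topological order, so that every prefix $V_i$ is closed. By Claim A, for $i<m$ the set $X\triangle V_i$ is a vertex cover of size at most $|X|+k-d$. If one of these covers has rank at least $k$, then it is good and we accept. Otherwise Observation 3 shows that the partition has width at most $4k$, and we run Lemma 7 on it, accepting if it does. We reject if no pair leads to acceptance.

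We accept only when a good cover exists. Conversely, let $Z$ be good. By Claim B, the set $X\triangle Z$ is closed for some pair $(I,Q)$, and so it is a union of strong components. That pair leads to acceptance. There are at most $4^k(k+1)n^{k-d}$ pairs, and each takes time $2^{O(k)}n^{O(1)}$. ∎

### 3.3 Proof of Theorem 1

**First case: $k\ge\mathsf{rank}(G)$.** We can contract a whole spanning forest, so the answer is Yes exactly when $\mathsf{vc}(G)\ge d$. Proposition 4(a) decides this in time $2^dn^{O(1)}$.

In the other two cases $k<n$. Let $G_1,G_2,\dots$ be the components of $G$. The answer is Yes exactly when there are Yes-instances $(G_j,k_j,d_j)$ with $\sum_j k_j\le k$ and $\sum_j d_j=d$. These satisfy $k_j\ge d_j$ for all $j$, and hence $k_j-d_j\le k-d$. It therefore suffices to solve all subinstances with $0\le d_j\le d$ and $0\le k_j-d_j\le k-d$. A knapsack table indexed by the two partial sums then combines the answers in polynomial time. Subinstances with $k_j\ge\mathsf{rank}(G_j)$ fall under the first case. By Lemma 5, the others ask for a good cover.

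**Second case: $2d\le k<\mathsf{rank}(G)$.** Apply Proposition 4(a) with $\ell=d$ to every component.

Suppose that some component has $\mathsf{vc}(G_j)>d$. In a connected graph with a vertex cover of size at least two, take a shortest path joining two distinct vertices of the cover. Its interior avoids the cover, so it has at most two edges. Contracting it shrinks the cover by exactly one. Starting from a minimum vertex cover of $G_j$, we can do this $d$ times, so the answer is Yes.

Otherwise we have a minimum vertex cover $X_j$ of each $G_j$, with $|X_j|\le d$. Partition $V(G_j)$ into singletons, listing those of $X_j$ first. The boundary of every prefix lies in $X_j$, and every vertex set is a union of blocks. So Lemma 7 solves each subinstance in time $2^{O(d)}n^{O(1)}$.

**Third case: $k<\mathsf{rank}(G)$ and $k<2d$.** Lemma 8 solves each subinstance in time $2^{O(d)}n^{k-d+O(1)}$. ∎

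## 4 On the W[1]-hardness claim

This section is not needed for Theorem 1.

### 4.1 A counterexample to the reduction

Edge Induced Forest asks whether a graph has $\ell$ edges whose endpoints induce a forest. The reduction in [10, Section 4.2] subdivides each edge $e$ by a vertex $y^c_e$, adds a path $y^c_ey^a_ey^b_e$, and gives $y^b_e$ two new neighbors $w^1_e,w^2_e$. It attaches a pendant vertex to every original vertex and to every $w^i_e$, and sets $k=4\ell$ and $d=3\ell$. The original vertices, the $w^i_e$, and the $y^a_e$ form a minimum vertex cover.

A triangle with $\ell=2$ is a No-instance of Edge Induced Forest. For two of its edges $e$, replace $y^a_e$ by $y^b_e$ and $y^c_e$ in the above cover. The new cover has two more vertices, and it induces disjoint paths with $4$, $2$, and $2$ edges. It is thus good for $k=8$ and $d=6$, so the reduction outputs a Yes-instance.

By Theorem 2, no other reduction works either, unless the Exponential Time Hypothesis (ETH) fails. Indeed, W[1]-hardness would give, for every fixed $q$, an algorithm for $q$-Clique whose exponent is independent of $q$. This contradicts the ETH (see [4, Chapter 14]).

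### 4.2 Proof of Theorem 2

A graph is *$(s,a)$-unbreakable* if its vertex set has no partition $(S_1,R,S_2)$ with $|R|\le a$, $|S_1|,|S_2|>s$, and no edge between $S_1$ and $S_2$. We use two known results. The second is applied as in color-coding [1] and random separation [3].

**Proposition 9** ([11, Theorem 2 of the arXiv version]). *Let $\psi$ be a counting monadic second-order (CMSO) formula on graphs with distinguished vertex sets and edge sets. For every $a$ there is an $s$ such that, if $\psi$ can be decided in time $O(n^b)$ on $(s,a)$-unbreakable inputs for some $b>4$, then it can be decided in time $O(n^b)$ on all inputs.*

**Proposition 10** ([14]). *For fixed $r$, one can construct in time $O(n\log n)$ a family of $O(\log n)$ maps $V\to\{1,\dots,r\}$ such that every set of at most $r$ vertices is mapped injectively by one of them.*

By Section 3, it suffices to treat the following task for fixed $k\ge d$ with $k\ge1$. We are given a connected graph $G$ and $X,Y,I,\mu$ as in the proof of Lemma 8, and we seek a good cover containing $X\setminus I$.

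Call $W\subseteq V$ *feasible* if $X\triangle W$ is a vertex cover of size at most $|X|+k-d$ containing $X\setminus I$. As in Claims A and B, this is equivalent to
$$W\cap X\subseteq I,\qquad N(W\cap X)\cap Y\subseteq W,\qquad |(W\cap Y)\setminus\mu(W\cap X)|\le k-d. \tag{1}$$
Call a feasible $W$ *successful* if $\mathsf{rank}(X\triangle W)\ge k$.

By (1), the existence of a successful set is expressed by a CMSO formula $\psi$ in $X$, $I$, and the matching. We include in $\psi$ the easily tested conditions that $G$ is simple and connected, $X$ is a vertex cover of rank less than $k$, $I\subseteq X$ is independent, and $\mu$ matches $I$ into $Y$. The minimality of $X$ is not used below. By Proposition 9, it remains to decide $\psi$ in time $O(n^5)$ when $G$ is $(s,4k)$-unbreakable, for a constant $s$.

Put $t=s+5k+1$ and $U=V\setminus(I\cup\mu(I))$. By (1), a feasible set contains at most $k$ vertices of $U$. Call a connected set $A$ *large* if $|N[A]|\ge t$. A *seed* is a set grown from one vertex by adding one neighbor at a time, stopping as soon as it is large. Every large set contains a seed, and we can list the at most $t^tn$ seeds.

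Suppose that a successful set exists. Choose one, $W$, with the fewest edges leaving it, and let $F$ be a forest with $k$ edges in $G[X\triangle W]$. Conditions (1) are preserved if we remove from $W$ a component of $G[W]$, or add to $W$ a component of $G-W$ that avoids $U$. If that component also avoids $V(F)$, the new set is successful, and it has fewer leaving edges because $G$ is connected. Hence
$$G[W]\text{ has at most }2k\text{ components, and }G-W\text{ has at most }2k+|U|. \tag{2}$$
We run both of the following searches. Each accepts only if a successful set exists.

**First case: $G[W]$ has a large component, and either $G-W$ has a large component or $|U|\ge t$.** Guess a seed $A\subseteq W$. Guess also a seed $B\subseteq V\setminus W$, or put $B=\emptyset$ if $|U|\ge t$. Compute a smallest vertex cover $Z'\supseteq X\setminus I$ such that $W'=X\triangle Z'$ contains $A$ and avoids $B$. This takes time $O(n^3)$, as we are prescribing the intersection of $Z'$ with the odd cycle transversal $(X\setminus I)\cup A\cup B$. Accept if $W'$ is successful.

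For the right guess, $|Z'|\le|X\triangle W|$, so $W'$ is feasible. Suppose that $\mathsf{rank}(Z')<k$. Then $R=T(X)\cup T(Z')$ has at most $4k$ vertices, and by Observation 3 it contains both endpoints of every edge leaving $W'$. Thus $W'\setminus R$ contains $N[A]\setminus R$. Likewise, $V\setminus(W'\cup R)$ contains $N[B]\setminus R$ and all but at most $5k$ vertices of $U$. Both sets therefore have more than $s$ vertices, which contradicts unbreakability. So we accept.

**Second case: otherwise.** By (2), one of the sets $S\in\{W,V\setminus W\}$ induces at most $2k+t$ components, none of them large. Hence $|N[S]\cup V(F)|\le r$, where $r=(2k+t)t+2k$. Also, $X\triangle W=X'\triangle S$ for some $X'\in\{X,Y\}$.

Guess $X'$, a map $h$ from Proposition 10 that is injective on $N[S]\cup V(F)$, and the set of colors $h(S)$. Call the vertices with these colors *red*. No vertex of $N(S)$ is red, so $S$ is a union of components of the subgraph induced by the red vertices.

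We go through these components one by one, deciding which to put in $S$. Every edge meets at most one of them, so its intersection with $Z=X'\triangle S$ depends on at most one decision. We discard choices that leave an edge uncovered or a vertex of $X\setminus I$ outside $Z$. Of the part decided so far, we record only the size of $Z$ and the set of color pairs $\{h(u),h(v)\}$ with $uv\in E(Z)$. This gives $O(n)$ states per step.

We accept if some final state has $|Z|\le|X|+k-d$ and its color pairs contain a forest with $k$ edges. Choosing one preimage of each edge of this forest gives a forest in $G[Z]$, so acceptance is correct. For the right guess, $h(F)$ is such a forest, so we accept.

Both searches take time $O(n^5)$, which completes the proof. ∎

## 5 Conclusion

We proved the $2^{O(d)}\cdot n^{k-d+O(1)}$ bound for Contraction(vc) with one digraph construction and one dynamic program. The factor $n^{k-d}$ comes only from the choice of $Q$ in Lemma 8. Theorem 2 removes this factor, but its algorithm is non-uniform and has no explicit dependence on $d$, so it does not imply Theorem 1. It would be interesting to find a uniform FPT algorithm, and to determine whether time $2^{O(d)}\cdot n^{O(1)}$ is possible for all $k$.
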